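# A short computer-free classification of the Cameron–Liebler line classes in PG(3,5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilyuk and Matkin proved by computer that, up to equivalence, PG(3,5) has only five non-trivial Cameron–Liebler line classes. We give a proof that can be checked by hand and uses no earlier non-existence or uniqueness theorem. A class is encoded by small odd integers attached to points and planes. Modulo 5 these integers are given by a quartic form, which we determine explicitly.

## 1. Introduction

A set $\mathcal L$ of lines of $\mathrm{PG}(3,5)$ is a *Cameron–Liebler line class*, or simply a *class*, if its characteristic vector lies in the rational row space of the point–line incidence matrix [2, 12]. Its *parameter* is $x=|\mathcal L|/31$. The *trivial* classes are the following sets and their complements: the empty set, all lines through a point (a star), all lines in a plane, and a disjoint union of the last two. Two classes are *equivalent* if they are related by projectivities, polarities and complementation.

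Five non-trivial classes are known.

- $\mathcal G$, with $x=10$, is due to Gavrilyuk and Metsch [8].
- $\mathcal R$, with $x=12$, is due to Rodgers [13]; see also [4, 5].
- $\mathcal R^+$, with $x=13$, is the disjoint union of $\mathcal R$ and the lines of a plane.
- $\mathcal D$, with $x=13$, is due to Bruen and Drudge [1]. It consists of the secants of an elliptic quadric and the tangents on which the quadratic form takes square values.
- $\mathcal P$, with $x=13$, is due to Cossidente and Pavese [3] and to Gavrilyuk, Matkin and Penttila [7]. Take a point $P$ of the quadric, with tangent plane $\pi$. Then $\mathcal P$ arises from $\mathcal D$ by replacing the lines through $P$ not in $\pi$ with the lines in $\pi$ not through $P$.

**Theorem (Gavrilyuk–Matkin [6]).** *Every non-trivial Cameron–Liebler line class in $\mathrm{PG}(3,5)$ is equivalent to one of $\mathcal G,\mathcal R,\mathcal R^+,\mathcal D,\mathcal P$.*

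**Previous work.** Gavrilyuk and Metsch [8] determined the possible parameters and proved uniqueness for $x=10$. The proof in [6], the only proof of the full theorem that I know, relies on that uniqueness result. It generates all admissible line patterns and solves Diophantine systems of up to 84 equations by computer. It then runs exhaustive searches for planar sections and tests 6400 partial configurations to obtain uniqueness for $x=12$. It also uses the Barlotti–Panella theorem on ovoids.

**What is new.** The proof below treats all parameters directly from the definition, with no computer calculation. Apart from elementary facts about finite fields and quadratic forms, it uses only Hasse's theorem that a smooth plane cubic over a finite field has a rational point. The known constructions serve only to name the classes we find.

The proof also yields formulas for the five classes. Use coordinates $(t,v)$ with $v=(v_1,v_2,v_3)$. Let $\operatorname{Nm}$ be the norm from $\mathbb F_5^3\cong\mathbb F_{125}$ to $\mathbb F_5$, and put $Q=tv_3+v_1^2-2v_2^2$. Label each point by the value of the polynomial below, lifted to $\{-3,-1,1,3,5\}$. The class consists of the lines whose labels have the stated sum.

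| class, up to equivalence | polynomial | sum |
|---|---|---|
| $\mathcal G$ | $1+t^4+v_1^4+v_2^4+v_3^4+tv_1v_2v_3$ | 6 |
| $\mathcal R$ | $1-t^4-t\operatorname{Nm}(v)$ | 6 |
| $\mathcal R^+$ | the same, with $0$ lifted to $-5$ | 6 |
| $\mathcal D$ | $Q^2$ | 10 |
| $\mathcal P$ | $Q^2+2v_3^4$ | 10 |

**Credit for the tools.** The linear identities in Lemma 1 are forms of those in [2, 12]. Identity (4) rewrites the quadratic identity of Gavrilyuk and Mogilnykh [9], and the integrality of its right side is the modular equality of [8]. Lemma 2 is a case of the classical polynomial description of geometric codes [10]. We reprove all of these. Double counting and projection from a point are also used in [6]. Functions with constant line sums modulo 5 are studied in another context in [11].

## 2. Labels

The space has 156 points, 156 planes and 806 lines. Fix a class $\mathcal L$. Call its lines *positive* and all other lines *negative*, and let $\varepsilon(\ell)=\pm1$ accordingly.

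For a function $h$ on points, $h(\ell)$ denotes its sum over the six points of $\ell$, and $\Sigma h$ its sum over all points. We use the dual notation for functions on planes. The *quotient plane* at a point $P$ has the lines through $P$ as its points and the planes through $P$ as its lines.

The *cost* of an odd integer $a$ is $(a^2-1)/8$. Thus $\pm1,\pm3,\pm5$ cost $0,1,3$. The cost is at least $(|a|-1)/2$, so $n$ odd integers with sum $S$ have total cost at least $(|S|-n)/2$.

**Lemma 1.** *There are odd integers $\sigma,\tau$ with $x=13+(\sigma+\tau)/2$, and odd integer labels $A(P)$ and $B(\pi)$ on points and planes, such that*

$$\sum_{P\in\ell\subset\pi}\varepsilon(\ell)=A(P)+B(\pi)\qquad(P\in\pi),\tag{1}$$

$$A(\ell)=\sigma+5\varepsilon(\ell),\qquad B(\ell)=\tau+5\varepsilon(\ell),\tag{2}$$

$$\sum_{\ell\ni P}\varepsilon(\ell)=6A(P)+\tau,\qquad \sum_{\ell\subset\pi}\varepsilon(\ell)=6B(\pi)+\sigma.\tag{3}$$

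*The costs $p=(A^2-1)/8$ and $r=(B^2-1)/8$ satisfy*

$$p(\ell)+r(\ell)=K:=\frac{\sigma^2+\tau^2+238}{48}\quad\text{for every line }\ell,\tag{4}$$

$$\Sigma p=13K+\tfrac38(\sigma^2-\tau^2),\qquad \Sigma r=26K-\Sigma p.\tag{5}$$

*Proof.* By definition, $\varepsilon(\ell)=g(\ell)$ for some rational-valued function $g$ on points. Put $g^*(\pi)=\sum_{P\in\pi}g(P)$. The left side of (1) is an even integer, and equals $5g(P)+g^*(\pi)$. Any two points are coplanar, so the values of $5g$ differ by even integers. Choose $\sigma\in\mathbb Q$ so that $A=5g+\sigma/6$ takes odd integer values. Put $B=g^*-\sigma/6$ and $\tau=\Sigma g-\sigma$.

Then (1) holds, so $B$ is odd. Since $g^*(\ell)=\Sigma g+5g(\ell)$, we obtain (2), so $\sigma$ and $\tau$ are odd integers. The sums in (3) equal $30g(P)+\Sigma g$ and $6g^*(\pi)$, as claimed. Summing $\varepsilon$ over all lines gives $62x-806=31(\sigma+\tau)$.

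Summing $g(\ell)^2=1$ over all lines, and over the lines of a plane, gives

$$806=30\,\Sigma (g^2)+(\sigma+\tau)^2,\qquad 31=5\sum_{P\in\pi}g(P)^2+g^*(\pi)^2 .$$

Sum the second identity over the planes through $\ell$:

$$186=5\,\Sigma(g^2)+\sum_{P\in\ell}\bigl(A(P)-\tfrac\sigma6\bigr)^2+\sum_{\pi\supset\ell}\bigl(B(\pi)+\tfrac\sigma6\bigr)^2 .$$

By (2) and the first identity, the squares of the twelve labels incident with $\ell$ sum to $(\sigma^2+\tau^2+310)/6$. This is (4). The first identity also gives $\Sigma(A^2)=(4030+31\sigma^2-5\tau^2)/6$, and hence $\Sigma p$. Summing (4) over all lines gives $\Sigma r$. ∎

By (2), the labels $A$ and the number $\sigma$ determine $\mathcal L$. By (1), whenever $P\in\ell\subset\pi$,

$$-6\le A(P)+B(\pi)\le4\qquad\text{if $\ell$ is negative.}\tag{6}$$

A polarity interchanges $(A,\sigma)$ and $(B,\tau)$, and complementation changes all signs. We may also replace $(A,B,\sigma,\tau)$ by $(A+2,B-2,\sigma+12,\tau-12)$. So we may assume $1\le x\le13$ and $0\le\sigma-\tau\le12$, which gives $-18\le\tau\le\sigma\le6$.

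Since $K$ is an integer, $3\nmid\sigma\tau$ and $\sigma^2\equiv\tau^2\pmod{16}$. This leaves four cases.

| $(\sigma,\tau)$ | $x$ | $K$ | section |
|---|---|---|---|
| $-18\le\tau\le\sigma\le-5$ | $\le8$ | | 4 |
| $(\pm1,-7)$ | $9,10$ | 6 | 5 |
| $(5,-5)$ | $13$ | 6 | 6 |
| $(\pm1,-1)$ | $12,13$ | 5 | 7 |

## 3. The quartic form

Since $\lambda^4=1$ for $\lambda\in\mathbb F_5^*$, a quartic form on $V=\mathbb F_5^4$ defines a function on points. Recall that for $0\le k\le8$, the sum $\sum_{t\in\mathbb F_5}t^k$ is $-1$ if $k=4,8$ and is $0$ otherwise.

**Lemma 2.** *Modulo 5, the function $F=A-\sigma$ is a quartic form.*

*Proof.* By (2), $F$ sums to zero on every projective line, and hence on every projective plane. Regard $F$ as a function on $V$ with $F(0)=0$. An affine plane of $V$ represents either a projective line four times, or a projective plane minus a line once. So $F$ sums to zero on every affine plane.

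Let $T_u$ denote translation by $u$, and put $\Delta_u=T_u-1$. In characteristic 5 we have $\Delta_u^4=1+T_u+\dots+T_u^4$. Hence $\Delta_u^4\Delta_w^4F=0$ for all $u,w\in V$; for dependent $u,w$ this is automatic.

Write $F$ as a polynomial with all exponents at most 4. Invariance under scalars and $F(0)=0$ show that the degrees of its monomials are positive multiples of 4. Suppose its top homogeneous part $H$ has degree at least 8. Taking top-degree terms gives $\partial_u^4\partial_w^4H=0$ for all $u,w$. Since $4!\ne0$, polarization shows that all partial derivatives of $H$ of order 8 vanish. This is impossible for a nonzero form of degree at least 8 with all exponents at most 4. ∎

When a point $P$ is fixed, we use coordinates $(t,v)\in\mathbb F_5\times\mathbb F_5^3$ with $P=(1,0)$. For $v\neq0$, let $\ell_v$ be the line joining $P$ to $(0,v)$. The symbol $f_i$ always denotes a form of degree $i$ in $v$.

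**Lemma 3.** *Let $\sigma=1$, and let $G\equiv\pm(A-1)$ be a quartic form with $G(P)=1$. After adding a linear form in $v$ to the coordinate $t$, we have*

$$G(t,v)=t^4+f_2(v)t^2+f_3(v)t+2f_2(v)^2+p(\ell_v)\qquad(v\ne0).$$

*Proof.* Such a substitution removes the $t^3$ term, so $G=t^4+f_2t^2+f_3t+f_4$. The sum of $G^2$ over $\ell_v$ is

$$1+\sum_tG(t,v)^2=-2f_4-f_2^2.$$

By (2) it also equals $\sum_{R\in\ell_v}(A(R)-1)^2\equiv3p(\ell_v)$. Solve for $f_4$. ∎

## 4. Classes with $x\le8$ are trivial

Let $-18\le\tau\le\sigma\le-5$. The function $h(a)=(a+1)(a+3)/8$ is non-negative on odd integers. By (2) and (4), its sum over the twelve labels incident with a line is $s$ for a negative line and $s+10$ for a positive line, where

$$0\le s=\frac{(\sigma+12)^2+(\tau+12)^2-2}{48}\le2 .$$

Suppose every point and every plane is incident with a negative line. Then all labels are at most 1, and by (3) they are at least $-3$. So $h$ counts the labels equal to 1. On a positive line at least ten of the twelve labels therefore equal 1, and the twelve labels sum to at least 4. But by (2) their sum is $\sigma+\tau+10\le0$, a contradiction.

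Thus every class with $1\le x\le8$ contains a star or all lines of a plane. Removing these leaves a class with parameter $x-1$. By induction, $\mathcal L$ is a disjoint union of such sets. Two stars share a line, as do two planes, so $\mathcal L$ is trivial.

## 5. The case $(\sigma,\tau)=(\pm1,-7)$

Here $K=6$ and $\Sigma p=60$. By (3), $-3\le A\le5$ and every point lies on a negative line.

A negative line has $B(\ell)=-12$, so $r(\ell)\ge3$ and $p(\ell)\le3$. It also has $A(\ell)\le-4$. It cannot contain the label 5, since its other labels would then be $\pm1$. So $|A|\le3$ everywhere. If the label $-3$ never occurred, then $A(\ell)\le-4$ would exclude the label 3 as well, contrary to $\Sigma p=60$.

Take a point $P$ with $A(P)=-3$. By (3) it lies on three positive lines. By (1), a plane through $P$ containing $k$ of them has label $2k-3$. They are not coplanar, since otherwise a fourth line of their pencil would have $r(\ell)=6$ and $p(\ell)\ge1$. Choose coordinates so that they are $\ell_{e_1},\ell_{e_2},\ell_{e_3}$, where the $e_i$ are the unit vectors.

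Now $r(\ell_v)$ counts the planes through $\ell_v$ containing none of these three lines. If $v$ has $1,2,3$ nonzero coordinates, then $r(\ell_v)=0,4,3$, and so $p(\ell_v)=6,2,3$, respectively.

In particular, all six point labels on $\ell_{e_i}$ are $\pm3$. Their sum is $\sigma+5$. Hence $\sigma=1$, which excludes $x=9$, and these labels are $3,3,3,3,-3,-3$.

Apply Lemma 3 to $G\equiv A-1$:

$$G=t^4+v_1^4+v_2^4+v_3^4+f_2t^2+f_3t+2f_2^2 .$$

This form never takes the value 4, because $A\not\equiv0$. The function $G(t,e_i)$ takes the value 1 once and the value 2 four times, so it equals $1+(t-t_i)^4$ for some $t_i$. It has no $t^3$ term, so $t_i=0$, and therefore $f_2(e_i)=f_3(e_i)=0$.

Let $v$ have exactly two nonzero coordinates $v_i,v_j$. Then $f_2(v)=c_{ij}v_iv_j$, where $c_{ij}$ is a coefficient of $f_2$. If $c_{ij}\neq0$, we can choose $v$ with $f_2(v)=1$, giving $G(0,v)=4$. Hence $f_2=0$.

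For such $v$ and $t\ne0$ we now have $G=3+f_3(v)t\ne4$, which forces $f_3(v)=0$. So $f_3$ vanishes whenever a coordinate does, and $f_3=cv_1v_2v_3$. Finally $G(1,1,1,1)=4+c$ shows that $c\ne0$, and rescaling $v_1$ gives $c=1$.

The labels $\pm1,\pm3$ are determined by their residues. So there is at most one class with $x=10$ up to equivalence, and it is $\mathcal G$.

## 6. The case $(\sigma,\tau)=(5,-5)$

Here $K=6$ and $\Sigma p=\Sigma r$. By (3), $-3\le A\le5$ and $-5\le B\le3$. The pair $(A(\ell),B(\ell))$ is $(10,0)$ on positive lines and $(0,-10)$ on negative lines. Let $M$ and $N$ be the numbers of points with labels $-3$ and $5$, respectively.

### Step 1. Counting negative lines

We have $\sum_\ell p(\ell)^2=30\,\Sigma(p^2)+(\Sigma p)^2$, and likewise for $r$. By (4),

$$\sum_\ell\bigl(p(\ell)^2-r(\ell)^2\bigr)=6\cdot31\,(\Sigma p-\Sigma r)=0.$$

Hence $\Sigma(p^2-p)=\Sigma(r^2-r)$, which says that exactly $N$ planes have label $-5$.

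*Every negative line is incident with a point of label $-3$ or a plane of label $-5$, but not with both.* Both together are excluded by (6). Suppose neither occurs. According as the largest point label on $\ell$ is $1,3,5$, the equation $A(\ell)=0$ gives $p(\ell)=0,1,3$. By (6), the plane labels are then at most $3,1,-1$, respectively. So $B(\ell)=-10$ gives $r(\ell)\le5,4,2$. Each case contradicts (4).

Two points of label $-3$ span a negative line, since on a positive line the other four labels would sum to 16 and cost at least 6. No line contains three such points, since it would have $p(\ell)\ge6$ and $r(\ell)\ge2$. If a line lies in two planes of label $-5$, then by (4) its other four planes have labels $\pm1$, so the line is negative.

By (3), a point of label $-3$ lies on 27 negative lines, and a plane of label $-5$ contains 28. There are 403 negative lines, so $403=27M-\binom M2+28N-\binom N2$. That is,

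$$M(55-M)+N(57-N)=806.\tag{7}$$

Since $M(55-M)\le756$, we have $N\ge1$.

### Step 2. The lines through a point of label 5

Let $A(P)=5$. There are three negative lines through $P$, and a plane through $P$ containing $k$ of them has label $1-2k$. This determines $r(\ell)$ for every line $\ell$ through $P$. The other five labels on $\ell$ have sum $5\varepsilon(\ell)$ and cost $3-r(\ell)$. We obtain the following table.

| the three negative lines | number of lines $\ell$ | $\varepsilon$ | $r$ | labels on $\ell\setminus\{P\}$ |
|---|---|---|---|---|
| not coplanar | 3 | $-$ | 2 | $(-3,1,-1,-1,-1)$ |
| | 12 | $+$ | 1 | $(3,3,1,-1,-1)$ |
| | 16 | $+$ | 0 | $(5,1,1,-1,-1)$ or $(-3,3,3,1,1)$ |
| in a plane $\pi$ | 3 | $-$ | 3 | all $-1$ |
| | 3 | $+$ | 3 | all $1$ |
| | 25 | $+$ | 0 | $(5,1,1,-1,-1)$ or $(-3,3,3,1,1)$ |

In the first case $M+N=1+3+16=20$. Then (7) becomes $N(21-N)=53$, which is impossible by parity.

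So the second case holds, with $M+N=26$. Now (7) becomes $(N-1)(N-26)=0$. Hence the 25 lines in the last row all have the same type.

### Step 3. The form

Choose coordinates so that $\pi$ is $v_3=0$. By Lemma 2,

$$A\equiv F=f_1t^3+f_2t^2+f_3t+f_4 .$$

Step 2 gives a constant $e\in\{0,2\}$ with the following properties.

- (a) If $v_3=0$ and $v\neq0$, then $F(t,v)=\pm1$, independently of $t$.
- (b) If $v_3=1$, then $t\mapsto F(t,v)$ takes the value $e$ once and each of $e\pm1$ twice.

By (a), $v_3$ divides $f_1$, $f_2$ and $f_3$.

Suppose $f_1\ne0$. Then $f_1$ divides $f_2$, so adding a linear form to $t$ makes $f_2=0$. Now $F-f_4$ is odd in $t$, so (b) gives $f_4(v)=e$ whenever $v_3=1$. Hence $f_4=ev_3^4$, contrary to (a).

So $f_1=0$. By (b), the affine-linear function $f_2(v_1,v_2,1)$ never vanishes, so $f_2=cv_3^2$ with $c\ne0$. Completing the square gives

$$F=c\,(tv_3+q(v))^2+g(v),$$

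with $q$ quadratic and $g$ quartic. By (b), $g=ev_3^4$ and $c=\pm1$. In particular, $c$ is a square.

A linear change of $t$ now gives $F=Q^2+ev_3^4$ with $Q=tv_3+q_0(v_1,v_2)$. By (a), $q_0$ is anisotropic. We may therefore take $q_0=v_1^2-2v_2^2$. Thus $Q=0$ is an elliptic quadric, with tangent plane $\pi$ at $P$. The labels are determined by $F$, since $-3\le A\le 5$.

If $e=0$, the label is $5$, $1$ or $-1$ according as $Q$ is zero, a nonzero square or a non-square. By (2), $\mathcal L=\mathcal D$.

If $e=2$, let $A_0\equiv-Q^2=(2Q)^2$ be the labelling of the copy of $\mathcal D$ defined by $2Q$. Then $A=2-A_0$ off $\pi$, $A=-A_0$ on $\pi\setminus\{P\}$, and $A(P)=A_0(P)=5$. By (2), the complement of $\mathcal L$ differs from this copy of $\mathcal D$ precisely in the lines incident with exactly one of $P$ and $\pi$. So that complement is $\mathcal P$.

## 7. The case $\sigma,\tau\in\{\pm1\}$

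Here $K=5$ and $\Sigma p=\Sigma r=65$. By (3), all labels lie in $[-5,5]$. Complementing if necessary, we assume $\sigma=1$. So $x=14$ if $\tau=1$, and $x=13$ if $\tau=-1$.

### 7.1. Some label is $\pm5$

Suppose all labels are $\pm1$ or $\pm3$. If six labels with sum $S$ include $i$ labels $3$ and $j$ labels $-3$, then $|S-3i+3j|\le6-i-j$. This leaves the following pairs $(i,j)$ of cost at most 5.

| cost $i+j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $S=6$ | (0,0) | (1,0) | (2,0) | (3,0), (2,1) | (3,1) | none |
| $S=-4$ | (0,0) | (0,1) | (0,2), (1,1) | (1,2) | (1,3) | (2,3) |

Write $(i,j)$ for the pair given by the points of a line. Positive lines have $j\le1$, so any two points of label $-3$ span a negative line. Let $M$ be the number of these points.

**Suppose $\tau=1$.** Define $(i',j')$ and $M'$ in the same way for planes. Any two planes of label $-3$ meet in a negative line.

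There are 372 negative lines. By (3), a point or plane of label $-3$ is incident with 24 of them, and one of label $3$ with 6. Summing (4) over the negative lines gives

$$5\cdot372=24(M+M')+6(130-M-M'),$$

so $M+M'=60$.

Summing (4) over the lines through a point of cost 1 shows that it lies in $(155-30-65)/6=10$ planes of cost 1. The dual statement also holds. Consider an incident point and plane, both of cost 1. By (1), their pencil contains $0$, $3$ or $6$ negative lines according as $0$, $1$ or $2$ of their labels are $-3$. Therefore

$$\sum_{\ell\text{ negative}}p(\ell)r(\ell)=3\cdot10\,(M+M')=1800 .$$

On a negative line both label sums are $-4$, and $ii'=0$ by (6). By (4) and the table, the pairs $(i,j)$ and $(i',j')$ are, in some order,

$$(0,0),(2,3)\quad\text{or}\quad(0,1),(1,3)\quad\text{or}\quad(0,2),(1,2).$$

In each case

$$j(j-1)+j'(j'-1)=4(j+j')-p(\ell)r(\ell)-6 .$$

Summing over the negative lines gives

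$$M(M-1)+M'(M'-1)=4\cdot24\cdot60-1800-6\cdot372=1728 .$$

But $M+M'=60$ makes the left side at least $2\cdot30\cdot29=1740$, a contradiction.

**Suppose $\tau=-1$.** On a negative line, $-B$ has sum 6, so $r(\ell)\le4$ and $p(\ell)\ge1$. Hence each of the 403 negative lines has $j\in\{1,2,3\}$.

Take any point $P$ of label $-3$. Let $n_j$ be the number of negative lines through $P$ with the given value of $j$. Then

$$n_1+n_2+n_3=25,\qquad M=1+n_2+2n_3 .$$

The positive lines through $P$ form a set $\Omega$ of six points in the quotient plane. A line of that plane meeting $\Omega$ in $k$ points has label $2k-3$, so $k\le3$. Call it a *bisecant* if $k=2$ and a *trisecant* if $k=3$.

The lines through a point $\ell\notin\Omega$ partition $\Omega$, and the sizes of the parts determine $r(\ell)$. Sizes $3,3$ would give $r(\ell)=6$, which is impossible. The remaining partitions give the following values.

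| partition | 111111 | 21111 | 2211 | 222 | 3111 | 321 |
|---|---|---|---|---|---|---|
| $r(\ell)$ | 0 | 1 | 2 | 3 | 3 | 4 |
| $j$ | 3 | 3 | 2 | 1 or 2 | 2 | 1 |

For 3111 we used (6): a plane of label 3 forces $i=0$.

Since the partition 33 does not occur, any two trisecants meet in $\Omega$. No three are concurrent, because $|\Omega|=6$. Positive lines have $p(\ell)\le4$ and hence $r(\ell)\ge1$, so the trisecants cover $\Omega$. Their number $m$ therefore satisfies $3m-\binom m2=6$, giving $m=3$ or $m=4$.

If $m=4$, then $\Omega$ is the vertex set of a complete quadrilateral. Its sides contain twelve points of type 3111. The bisecants are its three diagonals, which are not concurrent in odd characteristic. They give three points of type 2211. So $(n_1,n_2,n_3)=(0,15,10)$.

If $m=3$, then $\Omega$ consists of the vertices of a triangle and one further point on each side. Three bisecants join two of the further points, and the other three join a vertex to the further point opposite it. The sides contain three points of type 321 and six of type 3111. There are six pairs of bisecants with no common point in $\Omega$. The only triple of bisecants that partitions $\Omega$ is the triple through the vertices. Hence there are either six points of type 2211, or three of type 2211 and one of type 222.

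Altogether there are four possibilities.

| $(n_1,n_2,n_3)$ | (0,15,10) | (3,12,10) | (3,10,12) | (4,9,12) |
|---|---|---|---|---|
| $M$ | 36 | 33 | 35 | 34 |
| $M(n_1+n_2/2+n_3/3)$ | 390 | 407 | 420 | 425 |

The four values of $M$ are distinct, so every point of label $-3$ has the same triple. The last row therefore counts all negative lines. It should equal 403, a contradiction.

### 7.2. The form

After a polarity and complementation if necessary, we have $\sigma=1$ and a point $P$ with $A(P)=\pm5$. By (3), all lines through $P$, with at most one exception, have the sign of $A(P)$. By (1), all planes through $P$ have label $\pm1$. Hence $p(\ell)=5$ for every line through $P$, and so $|A|\le3$ at all other points.

By Lemma 3,

$$1-A\equiv G=t^4+f_2t^2+f_3t+2f_2^2 .$$

Since $G\ne1$ away from $P$,

$$f_2(v)t^2+f_3(v)t+2f_2(v)^2\ne0\qquad(t\ne0,\ v\ne0).\tag{8}$$

In particular, $f_2$ and $f_3$ have no common zero in the quotient plane.

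*The cubic $f_3$ has at most one zero in that plane.* If $f_3(v)=0$, then (8) forces $f_2(v)=\pm1$. The values of $G(t,v)$ are then $2,2,2,4,4$, so the labels on $\ell_v\setminus\{P\}$ are $-1,-1,-1,-3,-3$. By (2), $A(P)=5$ and $\ell_v$ is negative. Thus $\ell_v$ is the one exceptional line through $P$.

*We claim that $f_2=0$.* Suppose not. Then some line of the quotient plane contains exactly one zero of $f_2$ and no zero of $f_3$. Indeed, if the conic $f_2=0$ is non-degenerate, at most two of its six tangents contain a zero of $f_3$. If it is degenerate, at least four lines through a singular point meet it only there, and at most one of them contains a zero of $f_3$.

Choose a basis $u,v$ of such a line with $f_2(u)=0$. Then $f_2(v+su)$ is a constant $c\ne0$ for $s\in\mathbb F_5$. By (8), $f_3(v+su)$ avoids the set $\{-ct-2c^2/t:t\ne0\}$, which contains a pair $\pm d$ with $d\ne0$. It also avoids $0$, so it takes at most two values.

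As a polynomial in $s$ of degree at most 3, it has values summing to zero. But $ka+(5-k)b\ne0$ when $a\ne b$ and $0<k<5$. So the polynomial is constant. Its $s^3$ coefficient $f_3(u)$ is then zero, a contradiction. This proves the claim.

Thus $G=t^4+tf_3$, and by (8) the cubic curve $f_3=0$ has no rational point. It is not absolutely irreducible: a smooth cubic has a rational point by Hasse's theorem, and an absolutely irreducible singular cubic has a unique, hence rational, singular point. It also has no rational line as a component. So it consists of three conjugate lines over $\mathbb F_{125}$.

Since the norm is surjective, $f_3=\operatorname{Nm}\circ\lambda$ for an $\mathbb F_5$-linear map $\lambda:\mathbb F_5^3\to\mathbb F_{125}$. This map is bijective, because $f_3$ has no non-trivial zero. In suitable coordinates, therefore,

$$A\equiv1-t^4-t\operatorname{Nm}(v).$$

This determines all labels except $A(P)$. On each line through $P$ the other five labels are $1,1,-1,3,-3$. By (2), all these lines have the sign of $A(P)$, and then (3) gives $A(P)=5\tau$. So for each $\tau=\pm1$ there is at most one class up to equivalence.

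Every class with $x=12$, including $\mathcal R$, is therefore equivalent to the one with $\tau=1$. The class $\mathcal R^+$ has $x=13$ and contains all lines of a plane. It does not belong to Section 6, since there, by (3), every point and every plane is incident with lines of both signs. So $\mathcal R^+$ is equivalent to the class with $\tau=-1$.

Sections 4–7 cover all the cases listed in Section 2. This proves the theorem. ∎
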